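\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,color,hyperref}
\definecolor{blueblack}{rgb}{0,0,.7}
\newcommand{\emphdef}[1]{\textcolor{blueblack}{\textbf{\emph{#1}}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Single-Exponential Approximation Scheme\\ for Multicuts of Embedded Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an edge-weighted graph of size $n$ with $t$ terminals, embedded on a surface of genus~$g$. We compute a $(1+\eps)$-approximate minimum multicut of $G$ deterministically in time
\[2^{O(g+t)}\cdot(1/\eps)^{O(\sqrt{g^2+gt+t})}+\bigl((g+t)/\eps\bigr)^{O(1)}\cdot n\log n.\]
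The previous bound, due to Cohen-Addad, Colin de Verdi\`ere, and de Mesmay, was $(g+t)^{O((g+t)^3)}\cdot(1/\eps)^{O(g+t)}\cdot n\log n$.

Our exponent of $1/\eps$ matches the exponent of $n$ in the best known exact algorithm, and neither can be improved asymptotically without improving the other. A subexponential dependence on $g+t$ would give a subexponential algorithm for the gap version of 3SAT.

The proof has three parts: an approximate kernel of size polynomial in $(g+t)/\eps$; a linear bound on the number of crossings between an optimal solution and a locally optimal cut graph; and a way to confine each vertex of a near-optimal solution to $(1/\eps)^{O(1)}$ positions with only $2^{O(g+t)}$ guesses.
\end{abstract}

\section{Introduction}

An instance of \textsc{Multicut} consists of an undirected graph $G$ with positive edge weights, a set $T$ of $t$ vertices called \emphdef{terminals}, and a set $R$ of pairs of terminals. A \emphdef{multicut} is a set of edges whose deletion puts the two terminals of every pair of $R$ in different components. The task is to find a multicut of minimum weight. We denote this weight by~$\OPT$.

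For graphs embedded on a surface of Euler genus $g$, there are two main algorithms. Colin de Verdi\`ere~\cite{CdV} solves the problem exactly in time $(g+t)^{O(g+t)}\cdot n^{O(\sqrt{g^2+gt+t})}$. Cohen-Addad, Colin de Verdi\`ere, and de Mesmay~\cite{CCM} compute a $(1+\eps)$-approximation in time $(g+t)^{O((g+t)^3)}\cdot(1/\eps)^{O(g+t)}\cdot n\log n$. The second bound is near-linear in $n$, but it has a cubic exponent and it loses the square root of the first. We obtain a single-exponential factor and the square root at the same time, and we separate both from the size of the graph.

\begin{theorem}\label{T:main}
Let $(G,T,R)$ be an instance of \textsc{Multicut} with $n$ vertices and edges and $t$ terminals, given with an embedding of $G$ on an orientable or non-orientable surface of Euler genus~$g$. For every $0<\eps\le1/2$, a multicut of weight at most $(1+\eps)\OPT$ can be computed deterministically in time
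\[2^{O(g+t)}\cdot(1/\eps)^{O(\sqrt{g^2+gt+t})}+\bigl((g+t)/\eps\bigr)^{O(1)}\cdot n\log n.\]
\end{theorem}

For planar graphs the bound is $2^{O(t)}(1/\eps)^{O(\sqrt t)}+(t/\eps)^{O(1)}n\log n$. For constant $\eps$ it is polynomial whenever $g+t=O(\log n)$. Taking $1/\eps$ larger than the total weight gives a new exact algorithm as well.

\begin{corollary}\label{C:exact}
If the weights are integers bounded by $n^{O(1)}$, a minimum multicut can be computed in time $2^{O(g+t)}\cdot n^{O(\sqrt{g^2+gt+t})}$.
\end{corollary}

\paragraph*{Comparison with existing hardness results}
Known reductions show what it would take to improve either factor of the first term.
\begin{enumerate}
\item \textbf{The exponent of $1/\eps$.} Fix $g$ and $t$. A scheme with running time $O((1/\eps)^an^c)$ solves unweighted instances exactly in time $O(n^{a+c})$, by taking $\eps=1/(n+1)$. Conversely, Proposition~\ref{P:kernel} turns an exact $O(n^a)$ algorithm for unweighted instances into a scheme with running time $(1/\eps)^{O(a)}+(1/\eps)^{O(1)}n\log n$ (replace integer weights by parallel edges). So the best exponents for the two problems agree up to universal constants. The exact problem is W[1]-hard in $t$ and in $g$. Under the Exponential Time Hypothesis (ETH), its exponent is not $o(\sqrt t)$ in the plane~\cite{Marx}, and it is $\Omega(\sqrt{g^2+gt+t}/\log(g+t))$ for all $g$ and all $t\ge3$~\cite{CCMM,FHLM}.

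\item \textbf{The factor $2^{O(g+t)}$.} A 3CNF formula with $M$ clauses has gap-preserving reductions to \textsc{Vertex Cover} with $O(M)$ vertices and to \textsc{Max Cut} with $O(M)$ edges~\cite{PY}. The former is \textsc{Multicut} on a star with $t=O(M)$~\cite{GVY}. The latter reduces to \textsc{Multicut} with $t=3$ and $O(M)$ edges~\cite{DJPSY}, hence with $g=O(M)$. So a running time $2^{o(t)}n^{O(1)}$ for $g=0$, or $2^{o(g)}n^{O(1)}$ for $t=3$, for every fixed $\eps$, would solve the gap version of 3SAT in time $2^{o(M)}$. This is what the Gap-ETH~\cite{MR} forbids.
\end{enumerate}
A 2026 manuscript whose title announces that the ETH is false is cited in~\cite{Bar}; we have not examined it. The reductions above are unconditional, and none of our theorems uses either hypothesis.

\paragraph*{Comparison with existing algorithms}
To our knowledge, the scheme of~\cite{CCM} was the fastest known, even for planar graphs. Subsequent work concerns exact algorithms for restricted demands or restricted positions of the terminals~\cite{FHLM,HM,PvL}. For planar \textsc{Multiway Cut}, where $R$ contains all pairs, there is a polynomial-time approximation scheme~\cite{BHKM}, and Klein and Marx~\cite{KM} gave an exact algorithm with running time $2^{O(t)}n^{O(\sqrt t)}$. For polynomially bounded weights, Corollary~\ref{C:exact} extends their bound to \textsc{Multicut} and to surfaces.

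Our preprocessing step is an approximate kernel in the spirit of~\cite{LPRS}, with parameter $g+t$. Pilipczuk, Pilipczuk, Sankowski, and van Leeuwen~\cite{PPSvL} gave a kernel for unweighted planar \textsc{Multiway Cut} whose parameter is the size of the solution. Chen and Tan~\cite{CT} gave small approximate sparsifiers of planar graphs for cuts that split the terminals into two sides.

\paragraph*{Overview of the strategy and of the techniques}
We view a multicut as a graph drawn on the surface. The general plan for finding it comes from~\cite{CdV,KM}: cut the surface into a disk, enumerate the ways in which the solution can cross the cut, and optimize each of them by dynamic programming. From~\cite{CCM} we take a homological criterion for feasibility (see also~\cite{CEN}), the use of portals to split the solution into Steiner trees, and the separate treatment of cycles in annuli. Our main external tool is the Steiner tree sparsifier of~\cite{PPSvL}.

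We first reduce the instance to size $((g+t)/\eps)^{O(1)}$. On the small instance, we can afford a local search for a cut graph that no single exchange shortens. We prove that an optimal solution crosses such a cut graph only $O(g+t)$ times in total, whereas the bound in~\cite{CdV} is $O(g+t)$ times per edge. This leaves $2^{O(g+t)}$ crossing patterns. The idea of limiting the number of topologies by a short reference structure is due to Klein and Marx~\cite{KM}, who use a minimum Steiner tree in the plane.

At this point, dynamic programming would cost $((g+t)/\eps)^{O(\sqrt{g^2+gt+t})}$. For large genus this is not single-exponential. The last step removes $g+t$ from the base, by guessing for each vertex of the solution a set of $(1/\eps)^{O(1)}$ possible positions. It uses the sparsifier again, together with Baker's shifting technique~\cite{Baker} in the form introduced by Klein~\cite{Klein08}.

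\paragraph*{General remarks}
If no embedding is given, one can be found in additional time $2^{g^{O(1)}}n$~\cite{KMR}, as in~\cite{CCM}. The constants in our exponents are large, since they are inherited from~\cite{PPSvL}. We do not know whether $n\log n$ can be replaced by~$n$, and we do not close the logarithmic gap in the conditional lower bound above.

\section{Preliminaries}

\subsection{Graphs and surfaces}
Graphs may have loops and parallel edges. We write $|X|$ for the total weight, or length, of $X$, and $\#X$ for its cardinality. Arithmetic operations on weights have unit cost.

We assume that $R\neq\emptyset$ and that $G$ is connected and cellularly embedded on a closed surface $S$ of Euler genus~$g$. This loses nothing: components can be treated separately, and replacing faces by disks does not increase the genus. Throughout,
\[k=g+t,\qquad w=\sqrt{(g+1)(g+t)}=\Theta\bigl(\sqrt{g^2+gt+t}\bigr).\]

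Let $H$ be the dual graph of $G$. We identify the edges of $H$ with those of $G$, and the faces of $H$ with the vertices of~$G$. If $A$ is a spanning tree of $H$, the edges outside $A$ contain a spanning tree of~$G$. Exactly $g$ \emphdef{leftover} edges lie in neither tree. Together with $A$ they form a graph with a single face, which is a disk~\cite{Epp}.

A \emphdef{$\delta$-net} of a connected graph $X$ is a set of vertices such that every vertex of $X$ is within distance $\delta$ of one of them. Walking around a spanning tree yields a $\delta$-net of size at most $1+2|X|/\delta$.

\subsection{Drawings and homology}
A \emphdef{drawing} is a continuous map from a finite graph to $S\setminus T$ that is in general position with respect to~$G$. Its \emphdef{length} is the total weight of the edges of $G$ that it crosses, counted with multiplicity. This is the cross-metric model of~\cite{CE}.

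Homology is always taken in $S\setminus T$, over $\mathbb Z_2$. The homology group has dimension $g+t-1<k$. Two even subgraphs of $H$ are homologous if and only if their sum is a sum of boundaries of non-terminal faces. For $a\in T$, let $[a]$ be the class of the boundary of the face~$a$. The \emphdef{span} of a drawing, or of a subgraph of $H$, is the subspace generated by the classes of its closed walks.

\subsection{Algorithmic tools}
The following is the case of Steiner trees in a theorem about Steiner forests.

\begin{theorem}[{\cite[Theorem~1.7]{PPSvL}}]\label{T:sparsifier}
Let $B$ be a connected plane graph of size $N$ with positive edge lengths, whose outer face is bounded by a simple cycle $\partial B$, and let $0<\eta\le1/2$. In time $\eta^{-O(1)}N\log N$ one can compute a subgraph $B'\supseteq\partial B$ of length $\eta^{-O(1)}|\partial B|$ with the following property. If a set of vertices of $\partial B$ is contained in a connected subgraph $\tau$ of $B$, then it is contained in a tree of $B'$ of length at most $|\tau|+\eta|\partial B|$.
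\end{theorem}

We may take $B'$ connected. By subdividing and perturbing, we may also allow loops, parallel edges, and edges of length zero outside $\partial B$.

We use two more results. First, a plane graph of size $N$ can be preprocessed in time $O(N\log N)$ so that the distance from any vertex of the outer face to any other vertex is returned in time $O(\log N)$~\cite{Klein05}. Second, a graph with $N$ vertices and Euler genus at most $g$ has treewidth $O(\sqrt{(g+1)N})$~\cite{DMW}, and an optimal tree decomposition can be found in time $2^{O(N)}$~\cite{BFKKT}.

\section{Multicut duals and overview}

\subsection{Multicut duals}
A \emphdef{multicut dual} is an embedded drawing such that the two terminals of every pair of $R$ lie in different faces. The edges that it crosses form a multicut. Conversely, a multicut, viewed as a subgraph of $H$, is a multicut dual. Hence a shortest multicut dual has length $\OPT$.

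We also need drawings with self-crossings, and for these we use a variant of the criterion in~\cite[Section~3.2]{CCM}. A subspace of the homology group is \emphdef{separating} if, for every $\{a,b\}\in R$, it contains $\sum_{c\in I}[c]$ for some $I\subseteq T$ that contains exactly one of $a$ and~$b$.

\begin{lemma}\label{L:span}
Every multicut dual has a separating span. If a drawing has a separating span, the edges that it crosses form a multicut. In particular, a subgraph of $H$ is a multicut if and only if its span is separating.
\end{lemma}
\begin{proof}
Let $\{a,b\}\in R$, and let $f$ be the face containing $a$ of a multicut dual. The edges having $f$ on exactly one side form an even subgraph of class $\sum_{c\in T\cap f}[c]$, and $b\notin f$.

Now let a drawing have a separating span, and let $F$ be the set of edges that it crosses. The drawing can be deformed into the subgraph $F$ of $H$ without passing over a vertex of~$G$. So $F$ contains an even subgraph of class $\sum_{c\in I}[c]$, with $I$ as in the definition. This subgraph is the sum of the boundaries of the faces in $I\cup X$, for some set $X$ of non-terminals. In $G$, it is the set of edges leaving $I\cup X$, so it separates $a$ from~$b$.
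\end{proof}

\subsection{The two stages}
Theorem~\ref{T:main} is the composition of the next two propositions.

\begin{proposition}\label{P:kernel}
In time $(k/\eps)^{O(1)}n\log n$ we can compute an embedded instance of genus at most $g$, with at most $t$ terminals, whose weights are positive integers of sum $(k/\eps)^{O(1)}$. For every $\alpha\ge1$, an $\alpha$-approximate multicut of this instance yields in linear time an $\alpha(1+\eps)$-approximate multicut of~$G$.
\end{proposition}

\begin{proposition}\label{P:small}
If the weights are positive integers of sum $W$, we can compute a multicut of weight $(1+O(\eps))\OPT$ in time $2^{O(k)}(1/\eps)^{O(w)}W^{O(1)}$.
\end{proposition}

Section~\ref{S:kernel} proves the first. Sections~\ref{S:tight} to~\ref{S:alg} prove the second, and can be read independently of Section~\ref{S:kernel}.

\section{Reduction to an instance of polynomial size}\label{S:kernel}

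In this section we prove Proposition~\ref{P:kernel}, working in~$H$. We first move each terminal to a new pendant vertex, attached by an edge heavier than all of~$G$. This changes nothing, because a multicut using such an edge is heavier than the trivial multicut $E(G)$. In $H$, each terminal face is now bounded by a loop.

\subsection{Cutting the surface}
Let $A$ be a shortest path tree of $H$ with root $o$. The \emphdef{depth} of a vertex is its distance from~$o$. Let $K_0$ consist of $g$ leftover edges, the $t$ terminal loops, and the paths of $A$ from $o$ to the endpoints of these edges. The faces of $K_0$ are the terminal faces and one further disk. Cutting $H$ along $K_0$ turns this disk into a plane graph $B$ of size $O(n)$, bounded by a cycle~$\partial B$. The graph $B$ projects onto $H$, and its closed walks project to null-homologous ones. Vertices of $B$ inherit their depths from~$H$.

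The \emphdef{nodes} are $o$, the endpoints of the leftover edges and terminal loops, and the vertices of degree at least three in~$K_0$. They divide $K_0\cap A$ into $O(k)$ paths, the \emphdef{spines}. Each spine is a shortest path along which depth is strictly monotone. Its two copies on $\partial B$ are called \emphdef{sides}.

For distinct sides $\sigma,\sigma'$, let $b(\sigma,\sigma')$ be the largest $r$ such that some path of $B$ joins them using only vertices of depth at least~$r$. These numbers and the depths of the nodes are the \emphdef{critical values}. There are $O(k^2)$ of them, and each is computed in time $O(n\log n)$. A \emphdef{slab} is a maximal open interval $J$ containing no critical value. Let $H_J$ and $B_J$ be the subgraphs induced by the vertices with depth in~$J$.

\begin{lemma}\label{L:strips}
Every component of $B_J$ meets at most two sides.
\end{lemma}
\begin{proof}
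Suppose that a component $X$ contains vertices $x_1,x_2,x_3$ of distinct sides $\sigma_1,\sigma_2,\sigma_3$. Each $x_i$ is interior to $\sigma_i$, since its depth is not critical. For $i=2,3$, the value $b(\sigma_1,\sigma_i)$ is at least some element of $J$ and is not in $J$, so it lies above~$J$. Thus $\sigma_1$ is joined to $\sigma_2$ and to $\sigma_3$ by paths that are deeper than~$J$. Connecting them along $\sigma_1$ gives a connected subgraph $Y$ that avoids $X$ and meets all three sides. By planarity, $Y$ meets only one of the three arcs of $\partial B\setminus\{x_1,x_2,x_3\}$. But each of these arcs misses one of the three sides, a contradiction.
\end{proof}

\begin{lemma}\label{L:annulus}
Let $X$ be a component of $H_J$. If $X$ meets no spine, its span is zero. In any case, in time $O(n\log n)$ we can compute a closed walk $\gamma_X$ in $X$ whose class generates the span of $X$, and that is no longer than any closed walk of nonzero class in~$X$.
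\end{lemma}
\begin{proof}
The graph $X$ is obtained from components of $B_J$ by gluing along sides. Each side meets $B_J$ in a path or not at all. So by Lemma~\ref{L:strips} these components are glued in a linear or a cyclic chain. Take one copy of the disk $B$ for each of them, and glue the copies along the corresponding sides. In the cyclic case, omit one gluing, along a spine~$\sigma$. The result is a disk that maps to $S\setminus T$. In the linear case $X$ lifts to this disk, so its span is zero and a trivial walk will do.

In the cyclic case, the disk contains a plane graph $X'$ that is $X$ cut along~$\sigma$. Each vertex $x$ of $\sigma\cap X$ has two copies $x',x''$ on the outer face of~$X'$. All paths from $x'$ to $x''$, for all $x$, project to closed walks of the same class~$h$. Let $\gamma_X$ be a shortest of these walks. It can be found with the data structure of~\cite{Klein05}.

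Let $\gamma$ be a closed walk of nonzero class in $X$. It must meet $\sigma$. Cut it at its visits to $\sigma$, and close up each part along~$\sigma$. The classes of the resulting closed walks sum to that of~$\gamma$. Each of them is no longer than $\gamma$, because $\sigma$ is a shortest path. Each lifts to $X'$, either as a closed walk or as a walk between some $x'$ and~$x''$, and the second case occurs at least once. So $\gamma$ has class $h$ and $|\gamma|\ge|\gamma_X|$.
\end{proof}

\subsection{Locating a minimum multicut}
Let $Z$ be the following set of $O(k^3)$ \emphdef{centers}:
\begin{itemize}
\item the nodes;
\item for each spine and each critical value, a vertex of the spine whose depth is closest to that value;
\item one vertex of $\gamma_X$, for each slab $J$ and each component $X$ of $H_J$ that meets a spine.
\end{itemize}

Let $C\subseteq H$ be a minimum multicut. Deleting an edge of $C$ changes its span, by Lemma~\ref{L:span}. Hence every edge of $C$ lies on a cycle, and no nonempty even subgraph of $C$ is null-homologous. It follows that the cycle space of $C$ has dimension less than~$k$. So $C$ is a subdivision of a graph with at most $3k$ edges.

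\begin{lemma}\label{L:centers}
Some minimum multicut has all its vertices within distance $3\,\OPT$ of~$Z$.
\end{lemma}
\begin{proof}
Let $C'$ be a component of a minimum multicut. Its span is nonzero, so it contains a vertex $x$ of~$K_0$.

Suppose that $C'$ lies in no $H_J$. Then some critical value $r$ lies between its least and greatest depths, so the depth of $x$ is within $|C'|$ of~$r$. Either $x$ is a node, or the center chosen for $r$ on the spine of $x$ is within distance $2|C'|$ of~$x$. Thus all of $C'$ is within distance $3|C'|$ of~$Z$.

Otherwise $C'$ lies in a component $X$ of some $H_J$, and we replace it by~$\gamma_X$. This walk has the same span, is no longer, and contains a center. By Lemma~\ref{L:span}, these replacements produce a minimum multicut.
\end{proof}

\begin{lemma}\label{L:estimate}
In time $k^{O(1)}n\log n$ we can compute $U$ such that $\OPT\le U\le O(k^3)\cdot\OPT$.
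\end{lemma}
\begin{proof}
Give each edge $uv$ of $H$ the key $d(Z,u)+|uv|+d(Z,v)$. Let $E_\theta$ be the set of edges with key at most~$\theta$. By binary search among the keys, find the least $\theta$ for which $E_\theta$ is a multicut. Lemma~\ref{L:centers} gives $\theta\le7\,\OPT$.

Let $F$ be a shortest path forest rooted at~$Z$. An endpoint $u$ of an edge of $E_\theta$ has $2d(Z,u)\le\theta$, so its path to $Z$ in $F$ lies in~$E_\theta$. Extend $F\cap E_\theta$ to a maximal forest of $E_\theta$ by adding fewer than $\#Z$ edges. Then add fewer than $k$ edges whose fundamental cycles generate the span of~$E_\theta$. These cycles lie in the union of the added edges and of the paths of $F$ from their endpoints to~$Z$. This union is therefore a multicut, and its weight is at most $U:=(\#Z+k)\theta$.
\end{proof}

\subsection{Portals}
Let $\delta=\eps U/(ck^6)$ for a large constant $c$. Then each term $O(k^3\delta)$ below is at most $\eps\,\OPT/4$. For each spine and each center $z$, consider the subpath of the spine whose depths are within $4U$ of the depth of~$z$, and choose a $\delta$-net of it. The chosen vertices and the nodes are the \emphdef{portals}. Let $P$ be the set of their copies on $\partial B$. We have $\#P=(k/\eps)^{O(1)}$.

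\begin{lemma}\label{L:portals}
There are nonempty sets $P_1,\dots,P_r\subseteq P$ with $\sum_i\#P_i=O(k^3)$ such that:
\begin{enumerate}
\item there are connected subgraphs $\tau_i\supseteq P_i$ of $B$ with $\sum_i|\tau_i|\le\OPT+O(k^3\delta)$;
\item for any connected subgraphs $\tau'_i\supseteq P_i$ of $B$, the projection of $\bigcup_i\tau'_i$ is a multicut.
\end{enumerate}
\end{lemma}
\begin{proof}
View the multicut of Lemma~\ref{L:centers} as a graph $\Gamma$ with at most $3k$ edges, each mapped to a walk in~$H$. Fix a copy in $B$ of each vertex of~$\Gamma$. Each walk lifts to a sequence of edges of $B$ and of \emph{jumps}, where a jump goes from one copy of a vertex of $K_0$ to another. Replace each sequence by one with the fewest jumps among those that have the same endpoints, are homologous to it, and are no longer. The span of $\Gamma$ is unchanged, and $\Gamma$ stays within distance $4U$ of~$Z$.

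We claim that each sequence has fewer than $3k$ jumps on any given spine or node. The argument is a linear dependence, as in~\cite{ABKCM}. Otherwise, group $3k$ such jumps into $k$ consecutive triples. The portion from the first to the last jump of a triple can be replaced by a subpath of a side (trivial in the case of a node) and at most two jumps. This does not increase the length, since spines are shortest paths. It changes the homology class by some element $h_i$. Since the homology group has dimension less than $k$, a nonempty subfamily of $h_1,\dots,h_k$ sums to zero. Making the corresponding replacements reduces the number of jumps, a contradiction.

So there are $O(k^3)$ jumps in all. Move each of them to a portal by a detour along its spine, at a cost of at most $2\delta$. Now cut $\Gamma$ at its jumps. Each resulting component that is incident with a jump gives a connected subgraph $\tau_i$ of~$B$. Let $P_i$ be the set of ends of jumps in this component. The first property follows.

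For the second, a closed walk of $\Gamma$ without jumps has class zero. Any other closed walk consists of walks between two points of some $P_i$, separated by jumps. Rerouting each of them in $\tau'_i$ preserves the class, since closed walks of $B$ are null-homologous. We conclude by Lemma~\ref{L:span}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:kernel}}
\begin{proof}
Surround $B$ with a new outer cycle through the vertices of $P$, giving each new edge length~$3U$. Apply Theorem~\ref{T:sparsifier} with $\eta=\delta/(3U\#P)$. We get a connected subgraph $B'$ of length $(k/\eps)^{O(1)}U$. Let $Q$ be the union of $P$ and a $\delta$-net of $B'$, so that $\#Q=(k/\eps)^{O(1)}$.

Each $P_i$ is joined in $B'$ by a tree of length at most $|\tau_i|+\delta<3U$. This tree uses no new edge. We may assume that its leaves are in $P_i$, so that it has fewer than $\#P_i$ vertices of degree at least three. Move each of these to a point of $Q$ within distance~$\delta$. Then each $P_i$ is connected by shortest paths of $B$ between points of $Q$, and the total length over all $i$ is at most $\OPT+O(k^3\delta)$.

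We now build a subgraph $B_0$ of $B$, starting from $\partial B$. For each pair of points of $Q$ in turn, we add a shortest path between them, breaking ties in favor of the fewest edges outside the current~$B_0$. At all times, the vertices of $B_0$ are covered by $M=O(k+\#Q^2)$ shortest paths contained in~$B_0$. A new path leaves $B_0$ at most once from each of these $M$ paths. Indeed, the part between two such departures could be replaced by a subpath of the old path, saving a new edge. So a new path creates at most $M$ faces, and in the end $B_0$ has $O(M^2)$ faces.

Let $E_0$ be the projection of~$B_0$. By Lemma~\ref{L:portals}, it contains a multicut of weight at most $(1+\eps/4)\OPT$. The graph $G-E_0$ has at most $t+O(M^2)$ components, since the vertices of $G$ in one face of $B_0$ are connected in $G-E_0$. Contract the edges of $G$ outside $E_0$, delete loops, and merge parallel edges, adding their weights. An inclusionwise minimal multicut inside $E_0$ is a union of parallel classes, so it survives. Next contract the edges heavier than $2U$, which such a near-optimal multicut does not use, and again delete loops. The resulting graph has $m=(k/\eps)^{O(1)}$ edges and inherits an embedding of genus at most~$g$.

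Finally, round each weight up to a multiple of $\delta/m$, and take $\delta/m$ as the unit. The weights become integers bounded by $(k/\eps)^{O(1)}$. In the original units, the new optimum is at most $(1+\eps/4)\OPT+\delta\le(1+\eps)\OPT$, and every multicut of the new instance gives a multicut of $G$ that is no heavier. The whole construction takes $(k/\eps)^{O(1)}$ steps of cost $(k/\eps)^{O(1)}n\log n$ each.
\end{proof}

\section{Tight cut graphs}\label{S:tight}

From now on the weights are positive integers of sum~$W$. In particular, $n$ and $k$ are $O(W)$.

A \emphdef{cut graph} is a graph $K$ embedded on $S$ whose only face is an open disk, such that every terminal is a vertex of $K$ and every other vertex has degree at least three. Away from the terminals, it is in general position with respect to~$G$. By Euler's formula it has $O(k)$ edges. Cutting $S$ along $K$ gives a polygon $D$, which has two \emphdef{sides} for each edge of~$K$. A \emphdef{chord} is a simple curve in $D$ that avoids the corners and meets $\partial D$ exactly at its two ends.

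We say that $K$ is \emphdef{tight} if $|\sigma|\le|\alpha|$ whenever $\sigma$ is a subpath of an edge of $K$ and $\alpha$ is a chord that separates the two copies of the interior of $\sigma$ in~$D$. A chord with both ends on one side separates the part of the side between its ends from the other copy of that part. So \emph{the sides of a tight cut graph are shortest paths in~$D$}.

\begin{proposition}\label{P:tight}
A tight cut graph $K$ can be computed in time $W^{O(1)}$. For every tight cut graph $K$, some shortest multicut dual crosses $K$ only $O(k)$ times, and is cut by $K$ into trees whose leaves are on~$\partial D$.
\end{proposition}

\subsection{Local search}
Take a spanning tree of $H$ with $g$ leftover edges, and join each terminal to a vertex of its face. Then \emph{clean} the graph: repeatedly delete non-terminal vertices of degree one, and suppress those of degree two. This gives a cut graph of length at most~$W$.

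Suppose that $\alpha$ and $\sigma$ violate tightness. Adding $\alpha$ to $K$ splits its face into two disks. Deleting the interior of $\sigma$ glues them into one disk again. After cleaning, we have a cut graph that is shorter by at least one. So at most $W$ such steps occur.

Call \emphdef{slots} the pieces into which $G$ divides the edges of~$K$. There are $O(W)$ slots. To find a violation, we try all slots for the ends of $\sigma$, all copies of slots for the ends of $\alpha$, and all orders of these ends, and we compute a shortest chord in each case. This takes time $W^{O(1)}$.

\subsection{The crossing bound}
Among the shortest multicut duals in general position with respect to $K$, choose one with the fewest crossings with $K$, and subject to this, one that is inclusionwise minimal. Call it $C$, and let $m$ be the number of crossings.

By minimality, the two faces along any edge of $C$ are distinct and contain the two terminals of some pair. So every face of $C$ contains a terminal, and every vertex has degree at least two. Euler's formula gives $\sum_v(\deg v-2)\le2(g+t-2)$. Hence the \emph{branch vertices} of $C$, those of degree at least three, have total degree at most~$6k$. A cycle of $C$ in the interior of $D$ would enclose a face without terminals. Thus $C$ appears in $D$ as a forest with $2m$ leaves, all on~$\partial D$.

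The forest divides $D$ into \emph{regions}, and its leaves divide $\partial D$ into $2m$ arcs. The \emph{order} of a region is the number of these arcs that it contains. A region is \emph{special} if it contains a corner or is incident with a branch vertex. There are $O(k)$ special regions. Any other region is bounded alternately by chords of $C$ and by arcs inside sides.

\begin{lemma}\label{L:bigon}
Every region of order one is special.
\end{lemma}
\begin{proof}
Otherwise the region is bounded by a chord $\alpha$ and a subpath $\sigma$ of a side, and $|\sigma|\le|\alpha|$ by tightness. Push $\alpha$ through the region until it runs just beyond~$\sigma$. This gives a multicut dual that is no longer and has two fewer crossings.
\end{proof}

A non-special region of order two is a \emphdef{rectangle}. It is bounded by two chords of $C$, its \emph{rails}, and by two subpaths of sides, its \emph{rungs}. In $S$, rectangles are glued along their rungs into maximal \emph{chains}. No chain closes up, since it would then be a face of $C$ without terminals.

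\begin{lemma}\label{L:ladder}
A chain has at most two rectangles.
\end{lemma}
\begin{proof}
Let $Q_1,Q_2,Q_3$ be consecutive in a chain. Let $Q_i$ have rungs $r_{i-1},r_i$ and rails $a_i,b_i$, named so that $a_1a_2a_3$ and $b_1b_2b_3$ are paths in~$C$. The six rails are distinct, because no edge of $C$ has the same face on both sides.

The second copy of a rung of $Q_i$ is not in $Q_i$, since the chain does not close up. So it is separated from the first copy by $a_i$ or by~$b_i$. Tightness gives
\[\max(|r_{i-1}|,|r_i|)\le\max(|a_i|,|b_i|)\qquad(i=1,2,3).\]
For two indices $i<j$, the maximum on the right is attained on the same path, say $a_1a_2a_3$. Then
\[|r_{i-1}|+|r_j|\le|a_i|+|a_j|\le|a_i\cdots a_j|.\]

Add to $C$ a curve inside $Q_i$ running along $r_{i-1}$, and a curve inside $Q_j$ running along $r_j$, each joining the two rails. These curves do not cross~$K$. The part of the chain between them becomes a face without terminals. Delete the portion of $a_i\cdots a_j$ that bounds this face. This merges it with a single other face, so we still have a multicut dual. It is no longer than $C$ and has $j-i$ fewer crossings with $K$, a contradiction.
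\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:tight}]
It remains to show that $m=O(k)$. The incidence graph between the regions and the trees of the forest is itself a tree. In it, the degree of a region is its order, and each tree of the forest has degree at least two. By Lemma~\ref{L:bigon}, the incidence graph has $O(k)$ leaves. So its vertices of degree at least three have total degree $O(k)$. Adding the special regions of order at most two, we find that the non-rectangles have total order $O(k)$.

Each chain ends at an arc of a non-rectangle, so there are $O(k)$ chains. By Lemma~\ref{L:ladder} there are $O(k)$ rectangles. The sum of all orders, which is $2m$, is therefore $O(k)$.
\end{proof}

\section{Near-optimal solution with few candidate positions}\label{S:domains}

Fix $K$ and $C$ as in Proposition~\ref{P:tight}. Let $m^*=O(k)$ be the bound on the number of crossings, with $m^*\ge3$. Choose $m^*$ points in each slot, called \emphdef{marks}. By sliding the crossings of $C$ inside their slots, we may assume that they are at marks.

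Let $\Delta$ be the plane graph with one vertex in each cell into which $G$ divides $D$, and one edge across each piece of an edge of $G$, whose length is the weight of that edge. We also add each copy of a mark on $\partial D$ as a vertex, joined to its cell by an edge of length zero. The graph $\Delta$ is connected and has size $W^{O(1)}$. Its distances, denoted by $d$, are the lengths of shortest curves in~$D$.

A \emphdef{pattern} specifies a number of \emph{crossings} on each edge of $K$, at most $m^*$ in all. It also specifies a non-crossing partition of their copies on $\partial D$ into \emph{blocks} of size at least two. The counts can be chosen in $2^{O(k)}$ ways, and the partition in at most $4^{2m^*}$ ways, so there are $2^{O(k)}$ patterns. The blocks of the pattern of $C$ are the leaf sets of its trees. Linking the two blocks that contain the copies of each crossing divides a pattern into \emph{components}. For the pattern of $C$, these correspond to the components of~$C$.

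A \emphdef{realization} of a component assigns to each crossing a mark on the same edge of~$K$. It assigns to each block a tree, drawn along $\Delta$, that joins the corresponding copies of the marks. The order of the marks on an edge need not be respected, and the trees may intersect.

\begin{lemma}\label{L:realization}
Choose any realization of each component of the pattern of~$C$. The edges of $G$ crossed by these realizations form a multicut.
\end{lemma}
\begin{proof}
To each closed walk of $C$ corresponds a closed walk in a realization, through the same sequence of crossings. The two are homotopic in $S\setminus T$: slide the crossings along the edges of $K$, and use that $D$ minus its corners is simply connected. So the span of the realizations contains that of $C$, and Lemma~\ref{L:span} applies.
\end{proof}

The purpose of this section is to prove the following.

\begin{proposition}\label{P:component}
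Given a component $\Pi$ of a pattern and an integer $1\le L\le W$, we can compute a realization of $\Pi$, or report failure, in time $2^{O(k)}(1/\eps)^{O(w)}W^{O(1)}$. If $\Pi$ is the pattern of a component of $C$ of length $L$, we obtain a realization of length $(1+O(\eps))L$.
\end{proposition}

For the analysis, assume that $\Pi$ is the pattern of a component $C^*$ of length~$L$. Let $\lambda=L/k$. We will use that, for a tree $\tau$ of $C^*$, the distances between cyclically consecutive leaves sum to at most~$2|\tau|$.

\subsection{Locating the crossings}
Orient the edges of~$K$. The \emph{coordinate} of a mark is the length of the part of its edge that precedes it. A \emphdef{window} is the set of all marks of one edge with coordinate in an interval $[i\lambda,(i+1)\lambda)$, where $i$ is an integer, provided this set is nonempty. An assignment of windows to the crossings of $\Pi$ is \emph{correct} if each crossing of $C^*$ lies in its window.

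\begin{lemma}\label{L:windows}
In time $2^{O(k)}W^{O(1)}$ we can list assignments, one of which is correct.
\end{lemma}
\begin{proof}
Join two crossings if they have copies that are cyclically consecutive in a block. This graph is connected; fix a rooted spanning tree of it. For a crossing $x$ with parent $y$, let $x',y'$ be the positions in $C^*$ of their consecutive copies, and let $j_x=\lceil d(x',y')/\lambda\rceil$. Then $\sum_xj_x\le2L/\lambda+m^*=O(k)$. We try all $2^{O(k)}$ sequences $(j_x)$ obeying this bound, and all $O(W)$ windows for the root.

Suppose that the window of $y$ is known. The pattern determines the side containing $x'$, and $x'$ is within distance $j_x\lambda$ of the appropriate copy of this window. Any two such candidates for $x'$ are at distance at most $(2j_x+1)\lambda$ from each other. Since sides are shortest paths, their coordinates differ by at most this amount. So the candidates lie in at most $2j_x+2\le2^{j_x+1}$ windows, and we try each. The product of these numbers over all $x$ is $2^{O(k)}$.
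\end{proof}

Fix an assignment and a block, with elements $1,\dots,s$ in cyclic order. Each element determines a copy of a window on $\partial D$. Let $p_1,\dots,p_q$ be all the points of these copies, in cyclic order. The \emphdef{perimeter} of the block is
\[\ell=\lambda+\sum_{i=1}^qd(p_i,p_{i+1}),\qquad\text{where }p_{q+1}=p_1.\]

\begin{lemma}\label{L:perimeter}
For the correct assignment, the perimeters of the blocks sum to at most $2L+10m^*\lambda$, which is $O(L)$.
\end{lemma}
\begin{proof}
Let $\tau$ be the tree of $C^*$ for a block of size $s$, and let $x,y$ be consecutive leaves. The points $p_i$ between $x$ and $y$ form a run in the window of $x$, followed by a run in the window of~$y$. They contribute at most $d(x,y)+4\lambda$ to~$\ell$. Hence $\ell\le2|\tau|+5s\lambda$. The sizes of the blocks sum to at most~$2m^*$.
\end{proof}

\subsection{Locating the branch vertices}
A \emphdef{template} for the block is a plane tree with leaves $1,\dots,s$ in this cyclic order and no vertex of degree two, together with a \emph{domain} for each inner vertex. A domain is a set of $(1/\eps)^{O(1)}$ vertices of~$\Delta$. Given positions for the leaves, the \emph{cost} of the template is the minimum, over all placements of the inner vertices in their domains, of the sum of the distances between adjacent vertices.

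\begin{lemma}\label{L:templates}
In time $2^{O(s+\ell/\lambda)}(W/\eps)^{O(1)}$ we can list $2^{O(s+\ell/\lambda)}$ templates with the following property. Let $y_1,\dots,y_s$ be distinct points among the $p_i$, in this cyclic order, and let $\tau$ be a connected subgraph of $\Delta$ containing them. Then some template, with its leaves at $y_1,\dots,y_s$, has cost at most $|\tau|+O(\eps\ell+\eps s\lambda)$.
\end{lemma}
\begin{proof}
We construct a short subgraph of $\Delta$ and partition it into short clusters with few edges between them. It is then cheap to guess the cluster of each branch vertex.

\medskip\noindent\textbf{Sparsifying.}
Add to $\Delta$ an outer cycle $p_1\cdots p_q$, in which the edge $p_ip_{i+1}$ has length $d(p_i,p_{i+1})+\lambda/q$. This cycle has length $\ell$ and changes no distance. Theorem~\ref{T:sparsifier}, with $\eta=\eps$, gives a connected subgraph $\Delta_1$ of length at most $\beta\ell$, where $\beta=(1/\eps)^{O(1)}$. It contains a tree $\tau_1$ joining the $y_i$, of length at most $|\tau|+\eps\ell$. By splitting vertices into paths of length zero, we may assume that $\Delta_1$ has maximum degree three, with the $p_i$ still on the outer face.

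\medskip\noindent\textbf{Thinning.}
Let $h=\lceil\beta/\eps\rceil$. The \emph{level} of a face of $\Delta_1$ is its distance from the outer face in the unweighted dual graph. Let $E_j$ be the set of edges between faces of levels $j-1$ and~$j$. These sets are disjoint, so $|E_j|\le\eps\ell$ for some $1\le j\le h$. Let $\Delta_2$ consist of the edges incident with a face of level less than~$j$.

We claim that $(\tau_1\cap\Delta_2)\cup E_j$ connects the~$y_i$. Otherwise some minimal edge cut of $\Delta_1$ avoids this set and separates two of them. The cut is a cycle in the dual graph. It passes through the outer face, since it separates two vertices of that face. As it avoids $E_j$, it visits only faces of level less than $j$, so it lies in~$\Delta_2$. But it contains an edge of $\tau_1$, a contradiction. Thus $\Delta_2$ contains a tree $\tau_2$ joining the $y_i$, of length at most $|\tau|+2\eps\ell$.

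Keep only the component of $\Delta_2$ that contains the outer cycle. Each of its faces is within dual distance $h$ of the outer face. Take a breadth-first search tree of its dual, rooted at the outer face. The remaining edges form a spanning tree $A$ of~$\Delta_2$. The fundamental cut of an edge of $A$ is a fundamental cycle of the dual tree, so it has at most $2h+1\le3h$ edges.

\medskip\noindent\textbf{Clustering.}
Let $\rho=h^2\beta\lambda$. We partition $A$ in a standard way (compare~\cite{Fred}). Root $A$ at a leaf and process it bottom-up. Remove an edge whenever this edge, together with what is still attached below it, has length more than $\rho/2$. This removes $r\le2\beta\ell/\rho$ edges and leaves subtrees of length at most~$\rho$. The smallest subtree of $A$ containing the removed edges has at most $r$ vertices of degree three. Remove all edges of $A$ at these vertices too. The remaining subtrees are the \emph{clusters}.

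In all, at most $4r\le8\ell/(h^2\lambda)$ edges were removed. Each cluster is incident with at most three of them: a cluster incident with three or more contains one of those vertices of degree three, and so consists of that vertex alone. Call \emph{links} the edges of $\Delta_2$ between distinct clusters. A link at a cluster lies in the fundamental cut of a removed edge incident with that cluster. So there are at most $9h$ links at each cluster, and at most $24\ell/(h\lambda)$ links in total. In each cluster, choose an $\eps\lambda$-net of size at most $1+2\rho/(\eps\lambda)=(1/\eps)^{O(1)}$.

\medskip\noindent\textbf{Enumerating.}
We may assume that every leaf of $\tau_2$ is one of the~$y_i$. Attach a new leaf $i$ at $y_i$ in the outer face, and suppress the vertices of degree two. This gives a plane tree $\Theta$ with leaves $1,\dots,s$. Give each inner vertex the net of its cluster as its domain. Moving the inner vertices to net points adds at most $2\eps\lambda$ for each of the fewer than $2s$ edges. So this template has the required cost.

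Consider a tour around $\tau_2$ starting at $y_1$. It traverses each link at most twice. The template is determined by:
\begin{itemize}
\item the plane tree $\Theta$, for which there are $2^{O(s)}$ choices;
\item the cluster of $y_1$, for which there are $O(1+\ell/\lambda)$ choices;
\item the sequence of links on the tour, which has at most $48\ell/(h\lambda)$ terms, each chosen among the at most $9h$ links at the current cluster;
\item the way this sequence is interleaved with the $O(s)$ visits to vertices of $\Theta$, for which there are $2^{O(s+\ell/\lambda)}$ choices.
\end{itemize}
Since $(9h)^{1/h}=O(1)$, there are $2^{O(s+\ell/\lambda)}$ possibilities in all, and we list them. The clusters and nets do not depend on $\tau$ or on the~$y_i$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:component}}
\begin{proof}
Consider each assignment from Lemma~\ref{L:windows}, discarding those that violate the bound of Lemma~\ref{L:perimeter}. For the others, $\sum(s+\ell/\lambda)=O(k)$, where the sum is over all blocks. So there are $2^{O(k)}$ ways to choose one template per block from the lists of Lemma~\ref{L:templates}, and we try them all. As the domain of a crossing, we take $O(1/\eps)$ marks of its window, such that every mark of the window is within distance $\eps\lambda$ of one of them along~$K$.

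Glue the chosen templates by identifying the two leaves that are copies of the same crossing. This gives a graph $\Gamma$ with $O(k)$ vertices. The blocks are non-crossing and the templates respect the cyclic order of their leaves, so $\Gamma$ embeds on~$S$. We can therefore compute a tree decomposition of $\Gamma$ of width $O(w)$ in time $2^{O(k)}$.

Each vertex of $\Gamma$ has a domain of size $(1/\eps)^{O(1)}$. Each edge has a cost that depends only on the positions of its ends, namely the distance in $\Delta$ between the appropriate copies. Dynamic programming over the tree decomposition finds a placement of minimum total cost in time $(1/\eps)^{O(w)}W^{O(1)}$. Drawing the edges as shortest paths gives a realization of~$\Pi$. We return the shortest realization found.

For the correct assignment, apply Lemma~\ref{L:templates} to each tree of $C^*$, and then move each crossing into its domain. By Lemma~\ref{L:perimeter}, the resulting placement has cost at most
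\[L+\sum O(\eps\ell+\eps s\lambda)+2m^*\eps\lambda=(1+O(\eps))L.\qedhere\]
\end{proof}

\section{The algorithm}\label{S:alg}

\noindent\textsc{Main algorithm}
\begin{enumerate}
\item Replace the instance by the one from Proposition~\ref{P:kernel}. Let $W$ be its total weight.
\item Compute a tight cut graph $K$ (Proposition~\ref{P:tight}).
\item For each pattern and each of its components, run the algorithm of Proposition~\ref{P:component} for $L=1,\dots,W$, and keep the shortest realization.
\item For each pattern all of whose components were realized, collect the edges crossed by the realizations. Among the resulting sets that are multicuts, choose the lightest.
\item Convert it into a multicut of the original instance.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{P:small} and Theorem~\ref{T:main}]
\textbf{Running time.}
There are $2^{O(k)}$ patterns, each with $O(k)$ components. So Steps~2 to~4 take time $2^{O(k)}(1/\eps)^{O(w)}W^{O(1)}$. After Step~1 we have $W=(k/\eps)^{O(1)}$, and the last factor is absorbed by the first two. Steps~1 and~5 take time $(k/\eps)^{O(1)}n\log n$.

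\medskip\noindent\textbf{Correctness and approximation guarantee.}
Let $C$ be the shortest multicut dual from Section~\ref{S:tight}. The length of each of its components is an integer at most~$W$. It is positive, since otherwise the component would lie in a face of $G$ and enclose a face of $C$ without terminals. So, for the pattern of $C$, Step~3 realizes each component within a factor $1+O(\eps)$ of its length in~$C$. By Lemma~\ref{L:realization}, the edges crossed form a multicut, whose weight is at most $(1+O(\eps))|C|$. This proves Proposition~\ref{P:small}. Steps~1 and~5 lose one more factor $1+\eps$. Dividing $\eps$ by a suitable constant gives Theorem~\ref{T:main}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABKCM} Y.~Afek, A.~Bremler-Barr, H.~Kaplan, E.~Cohen, and M.~Merritt. Restoration by path concatenation: fast recovery of MPLS paths. \emph{Distrib. Comput.} 15 (2002).
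\bibitem{Baker} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41 (1994).
\bibitem{Bar} S.~Bartlmae. Inapproximability of Euclidean Steiner tree. arXiv:2611.24611, 2026.
\bibitem{BHKM} M.~Bateni, M.~Hajiaghayi, P.~N. Klein, and C.~Mathieu. A polynomial-time approximation scheme for planar multiway cut. \emph{Proc. SODA}, 2012.
\bibitem{BFKKT} H.~L. Bodlaender, F.~V. Fomin, A.~M. C.~A. Koster, D.~Kratsch, and D.~M. Thilikos. On exact algorithms for treewidth. \emph{ACM Trans. Algorithms} 9 (2012).
\bibitem{CEN} E.~W. Chambers, J.~Erickson, and A.~Nayyeri. Minimum cuts and shortest homologous cycles. \emph{Proc. SoCG}, 2009.
\bibitem{CT} Y.~Chen and Z.~Tan. Cut-preserving vertex sparsifiers for planar and quasi-bipartite graphs. arXiv:2407.10852, 2024.
\bibitem{CCMM} V.~Cohen-Addad, \'E.~Colin de Verdi\`ere, D.~Marx, and A.~de Mesmay. Almost tight lower bounds for hard cutting problems in embedded graphs. \emph{J. ACM} 68 (2021).
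\bibitem{CCM} V.~Cohen-Addad, \'E.~Colin de Verdi\`ere, and A.~de Mesmay. A near-linear approximation scheme for multicuts of embedded graphs with a fixed number of terminals. \emph{Proc. SODA}, 2018; arXiv:1611.02966.
\bibitem{CdV} \'E.~Colin de Verdi\`ere. Multicuts in planar and bounded-genus graphs with bounded number of terminals. \emph{Algorithmica} 78 (2017).
\bibitem{CE} \'E.~Colin de Verdi\`ere and J.~Erickson. Tightening nonsimple paths and cycles on surfaces. \emph{SIAM J. Comput.} 39 (2010).
\bibitem{DJPSY} E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis. The complexity of multiterminal cuts. \emph{SIAM J. Comput.} 23 (1994).
\bibitem{DMW} V.~Dujmovi\'c, P.~Morin, and D.~R. Wood. Layered separators in minor-closed graph classes with applications. \emph{J. Combin. Theory Ser. B} 127 (2017).
\bibitem{Epp} D.~Eppstein. Dynamic generators of topologically embedded graphs. \emph{Proc. SODA}, 2003.
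\bibitem{FHLM} J.~Focke, F.~H\"orsch, S.~Li, and D.~Marx. Multicut problems in embedded graphs: the dependency of complexity on the demand pattern. \emph{Proc. SoCG}, 2024; arXiv:2312.11086.
\bibitem{Fred} G.~N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. \emph{SIAM J. Comput.} 26 (1997).
\bibitem{GVY} N.~Garg, V.~V. Vazirani, and M.~Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. \emph{Algorithmica} 18 (1997).
\bibitem{HM} F.~H\"orsch and D.~Marx. Multicut problems in almost-planar graphs: the dependency of complexity on the demand pattern. \emph{Proc. ESA}, 2025; arXiv:2504.21624.
\bibitem{KMR} K.~Kawarabayashi, B.~Mohar, and B.~Reed. A simpler linear time algorithm for embedding graphs into an arbitrary surface and the genus of graphs of bounded tree-width. \emph{Proc. FOCS}, 2008.
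\bibitem{Klein05} P.~N. Klein. Multiple-source shortest paths in planar graphs. \emph{Proc. SODA}, 2005.
\bibitem{Klein08} P.~N. Klein. A linear-time approximation scheme for TSP in undirected planar graphs with edge-weights. \emph{SIAM J. Comput.} 37 (2008).
\bibitem{KM} P.~N. Klein and D.~Marx. Solving planar $k$-terminal cut in $O(n^{c\sqrt k})$ time. \emph{Proc. ICALP}, 2012.
\bibitem{LPRS} D.~Lokshtanov, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh. Lossy kernelization. \emph{Proc. STOC}, 2017.
\bibitem{MR} P.~Manurangsi and P.~Raghavendra. A birthday repetition theorem and complexity of approximating dense CSPs. \emph{Proc. ICALP}, 2017.
\bibitem{Marx} D.~Marx. A tight lower bound for planar multiway cut with fixed number of terminals. \emph{Proc. ICALP}, 2012.
\bibitem{PvL} S.~Pandey and E.~J. van Leeuwen. Planar multiway cut with terminals on few faces. \emph{Proc. SODA}, 2022; arXiv:2506.23399.
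\bibitem{PY} C.~H. Papadimitriou and M.~Yannakakis. Optimization, approximation, and complexity classes. \emph{J. Comput. System Sci.} 43 (1991).
\bibitem{PPSvL} M.~Pilipczuk, M.~Pilipczuk, P.~Sankowski, and E.~J. van Leeuwen. Network sparsification for Steiner problems on planar and bounded-genus graphs. \emph{ACM Trans. Algorithms} 14 (2018); arXiv:1306.6593.
\end{thebibliography}

\end{document}
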